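\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Tr}{\mathop{\rm Tr}\nolimits}
\newcommand{\curl}{\mathop{\rm curl}\nolimits}
\newcommand{\dist}{\mathop{\rm dist}\nolimits}
\newcommand{\del}{\partial}
\newcommand{\rmd}{{\rm d}}
\newcommand{\cC}{{\cal C}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cG}{{\cal G}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cM}{{\cal M}}
\newcommand{\hC}{\hat{\cal C}}

\begin{document}

\title{\bf The constraints force infinite entanglement between gravity and scalar matter}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Paunkovi\'c and Vojinovi\'c argued that the constraints of quantum gravity generically exclude product states of gravity and matter, but left open the possibility of exceptions. We prove that there are none if the matter includes a scalar field. Under explicit assumptions on the matter operator, every nonzero solution of the scalar constraint has infinite Schmidt rank. The gravitational part of the constraint may be any linear operator, and no genericity is assumed. On a lattice, the rank is at least exponential in the number of sites. If the diffeomorphism constraint also holds, a solution keeps a fixed distance from all states of finite rank in every invariant norm, and a bounded reduced density matrix has zero purity. In Friedmann cosmology with a nonconstant potential, all solutions have infinite rank, including the Hartle-Hawking state. Without scalar fields there are exceptions. For Einstein-Maxwell theory we find all of them: the solutions of finite rank are exactly the combinations of the two Chern-Simons states with vacuum solutions as coefficients.
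\end{abstract}

\section{Introduction}

A quantum theory of gravity has to explain why matter can usually be given a state of its own, evolving on a classical spacetime. The standard explanations rely on correlations between geometry and matter. Such correlations decohere the geometry \cite{Kiefer,Halliwell}, they allow time to be recovered from a stationary state \cite{PW}, and they have been proposed as the origin of the entropy of a closed system \cite{Kay}. It is therefore natural to ask whether the theory admits uncorrelated states at all.

Husain and Terno \cite{HT} observed in spherical symmetry that the constraint is an entangling operator, and argued that product solutions, if they exist, are not generic. Paunkovi\'c and Vojinovi\'c \cite{PV} treated the full theory and called the effect gauge protected entanglement. They showed that, for scalar, spinor and vector fields, the matter part of the scalar constraint is not a product of a gravitational and a matter operator. As they point out, such a factorisation is sufficient for product solutions but not necessary, so their conclusion rests on a plausibility argument. They supported it with a numerical purity of $0.977$ for a Hartle-Hawking state on two $4$-simplices (see also \cite{PVRegge}). Later work has followed the entanglement of particular cosmological states numerically \cite{HS,HJSX}. We know of no earlier proof that product solutions are absent, nor of a lower bound on the Schmidt rank that holds for all solutions.

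In this paper we prove the following statements.
\begin{itemize}
\item If there is at least one scalar field, as in the Standard Model, the scalar constraint alone forces infinite Schmidt rank (Theorem~\ref{ThRank}).
\item Together with the diffeomorphism constraint, it also forbids approximation by states of finite rank, and makes the purity vanish (Theorem~\ref{ThGap}).
\item In Friedmann cosmology with a nonconstant potential, a single constraint forces infinite rank (Theorem~\ref{ThFRW}).
\item In Einstein-Maxwell theory, the only solutions of finite rank are built from Chern-Simons states, and have rank at most two (Theorem~\ref{ThMaxwell}).
\end{itemize}
The Chern-Simons states themselves are well known \cite{Jackiw,Witten}, and Gambini and Pullin \cite{GP} used them to write a product solution of the Einstein-Maxwell constraints. What is new in Theorem~\ref{ThMaxwell} is that there are no others.

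Like \cite{PV}, we work with Dirac quantisation in the field representation, and we do not construct the Wheeler-DeWitt operator. Our theorems describe the solutions for every definition of this operator that meets the assumptions stated below. They do not assert that the full theory has solutions. In the Friedmann example, both the operator and its solutions exist in the ordinary sense.

Section~\ref{SecRank} sets up the constraint and proves the main theorem. Section~\ref{SecGap} deals with the amount of entanglement, section~\ref{SecExamples} with the two examples, and section~\ref{SecConclusions} with the scope of the results.

We set $\hbar=c=1$. Space is a closed, connected, oriented $3$-manifold $\Sigma$, all bundles are trivial, and all field configurations are smooth. The letter $g$ denotes the spatial geometry, given by a triad $e^a_i$ with metric $q_{ij}$. The letter $\phi$ denotes all matter fields together. Arguments of functionals are written in square brackets.

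\section{\label{SecRank}Infinite Schmidt rank from the scalar constraint}

We first record how the matter constraint depends on the size of the universe, and then state our assumptions on its quantisation. The main argument is given in subsection~\ref{SubEnt}.

\subsection{Structure of the matter constraint}

The scalar constraint is a sum $\cC=\cC^G+\cC^M$, where $\cC^G$ contains only gravitational variables. We allow $n_s$ real scalars $\varphi$, a Yang-Mills potential $A$ for a compact gauge group, and spinors $\chi$. The spinors are taken to be half-densities, so that they commute with the gravitational momenta \cite{Thiemann}. With minimal coupling,
\begin{equation}\label{CM}
\begin{split}
\cC^M={}&\frac{\pi\cdot\pi}{2\sqrt q}
+\frac{q_{ij}}{2\sqrt q}\left(E^i\cdot E^j+B^i\cdot B^j\right)
+e^i_a T^a_i+\chi^\dagger M(\varphi)\chi\\
&+\frac12\sqrt q\,q^{ij}D_i\varphi\cdot D_j\varphi+\sqrt q\,V(\varphi)\,.
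\end{split}
\end{equation}
Here $T^a_i$ is the usual Hermitian spinor bilinear with one covariant derivative, and $M$ contains the masses and Yukawa couplings. The potential $V$ is real analytic on $\mathbb R^{n_s}$. By a \emph{lapse} $N$ we mean either a nonzero, nonnegative smooth function or a delta function, and we write $\cC(N)=\int N\cC$.

Let $s\cdot g$ be the geometry $g$ with all lengths multiplied by a constant $s>0$. The six terms of (\ref{CM}) then scale with the powers
\begin{equation}\label{powers}
s^{-3},\quad s^{-1},\quad s^{-1},\quad s^0,\quad s^1,\quad s^3\,.
\end{equation}
Suppose that $n_s\ge1$. The term that dominates at large $s$ is $s^wK(N)$, where
\begin{equation}\label{K}
\begin{array}{lll}
w=3\,,& K(N)=\displaystyle\int N\sqrt q\,V(\varphi)&\text{if $V$ is not constant,}\\[3mm]
w=1\,,& K(N)=\displaystyle\frac12\int N\sqrt q\,q^{ij}D_i\varphi\cdot D_j\varphi&\text{if $V$ is constant.}
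\end{array}
\end{equation}
In the second case we have moved the constant potential into $\cC^G$. In both cases $K(N)$ contains no momenta.

\subsection{Quantisation}

A matter state is a complex function $\psi[\phi]$. If spinors are present, $\phi$ consists of $\varphi$, $A$ and a finite list of test spinors, which selects one coefficient of the Grassmann expansion. Let $\cF$ be the space of all such functions. The matter operators are defined on a subspace $\cM\subset\cF$. We require its elements to be continuous along every finite-dimensional affine family of fields $\varphi$.

A wavefunctional $\Psi[g,\phi]$ assigns to each geometry a conditional state $\Psi_g=\Psi[g,\cdot\,]\in\cM$. Its \emph{Schmidt rank} is the dimension of
$$
W={\rm span}\{\Psi_g\}\,,
$$
where $g$ runs over all geometries. This is the least number of products $\Psi_G[g]\Psi_M[\phi]$ that add up to $\Psi$, so rank one means a product state. The definition needs no inner product, which matters because solutions of constraints are usually not normalisable.

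The scalar constraint reads
\begin{equation}\label{WDW}
\big(\hC^G(N)\Psi\big)_g+\hC^M(N;g)\Psi_g=0\,.
\end{equation}
We make three assumptions.
\begin{itemize}
\item[(A1)] $\hC^G(N)$ is a linear operator on functionals of $g$, applied to $\Psi[\,\cdot\,,\phi]$ at each fixed $\phi$.
\item[(A2)] $\hC^M(N;g):\cM\to\cF$ is linear. For all $\psi\in\cM$ and all $\phi$, the number $(\hC^M(N;s\cdot g)\psi)[\phi]$ is real analytic in $s\in(0,\infty)$, and
$$
\lim_{s\to\infty}s^{-w}\big(\hC^M(N;s\cdot g)\psi\big)[\phi]=K(N)[\phi]\,\psi[\phi]\,.
$$
\item[(A3)] $\Psi[s\cdot g,\phi]$ is continuous in $s$.
\end{itemize}

Assumption (A1) permits any ordering and regularisation of the gravitational part. Assumption (A2) is the quantum counterpart of (\ref{powers}). It holds whenever the products of matter momenta and of spinors are defined without reference to the overall scale of $g$. Examples are point splitting, a lattice, and a cutoff on the momentum modes of a reference metric. In these cases $\hC^M(N;s\cdot g)$ is a Laurent polynomial in $s$. Counterterms that scale as $s^v(\ln s)^l$ with $v<w$ are allowed, and counterterms that depend on $g$ alone belong to $\hC^G$.

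The assumptions also cover the removal of a regulator when the two terms of (\ref{WDW}) diverge separately. Suppose that a sequence of regulated operators satisfies $\hC_\ell(N)\Psi\to0$ pointwise. Suppose also that each $\hC^M_\ell$ is $s^wK(N)$ plus terms with scalings $s^v(\ln s)^l$, $v<w$, taken from a fixed finite set. Extend the ordinary limit to a linear functional on all complex sequences, and apply it pointwise to $\hC^G_\ell$ and $\hC^M_\ell$. The two resulting operators satisfy (A1) and (A2), and their sum annihilates $\Psi$.

\subsection{\label{SubEnt}Entanglement}

\begin{theorem}\label{ThRank}
Let $n_s\ge1$ and assume {\rm(A1)--(A3)}. Let $\Psi\ne0$ solve {\rm(\ref{WDW})} for lapses $N_1,\dots,N_n$ with pairwise disjoint supports.
\begin{itemize}
\item[\rm(i)] The Schmidt rank of $\Psi$ is at least $n+1$. In particular, every nonzero solution of the scalar constraint for all lapses has infinite Schmidt rank.
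\item[\rm(ii)] Suppose in addition that the operators preserve their domains, that each $\hC^M(N_j;s\cdot g)$ is a Laurent polynomial in $s$, and that $[\hC^G(N_i),\hC^M(N_j)]=0$ for $i\ne j$. Then the rank is at least $2^n$.
\end{itemize}
\end{theorem}

The idea is that finite rank turns the constraint into a determinantal condition. This condition can be continued to infinite volume, whether or not $\Psi$ itself can. Only the multiplication operators $K(N)$ survive there, and they obey no algebraic relations. We begin with the last fact.

\begin{lemma}\label{LemIndep}
Fix $g$ and lapses $N_1,\dots,N_n$ with pairwise disjoint supports. Let $K_j=K(N_j)$ be the gradient energies, or the potential energies of a nonconstant $V$. If $p$ is a nonzero complex polynomial and $\psi\in\cM$ satisfies $p(K_1,\dots,K_n)\psi=0$, then $\psi=0$.
\end{lemma}

\begin{proof}
Fix a configuration $\phi$, and a point $x_j$ at which $N_j$ is positive (or concentrated). We choose a variation $\xi_j$ of $\varphi$, supported near $x_j$ and away from the supports of the other lapses, so that the analytic function $t\mapsto K_j[\varphi+t\xi_j]$ is not constant.

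For the gradient energy, take $\xi_j(x_j)=0$ and $\rmd\xi_j(x_j)\ne0$. The coefficient of $t^2$ is then positive. For the potential energy, analyticity gives a vector $u$ and an integer $k\ge1$ with $(u\cdot\del)^kV\ne0$ at $\varphi(x_j)$. Take $\xi_j$ to be $u$ times a sufficiently narrow nonnegative bump function at $x_j$. The $k$-th derivative at $t=0$ is then nonzero.

On the family $\varphi+\sum_jt_j\xi_j$, each $K_j$ depends only on $t_j$ and takes all values in some interval. Hence $p(K_1,\dots,K_n)$ is an analytic function on $\mathbb R^n$ that is not identically zero, and it is nonzero on a dense set. So $\psi$ vanishes on a dense subset of the family, and $\psi[\phi]=0$ by continuity.
\end{proof}

Let $W\subset\cF$ have finite dimension $r$. The evaluations $\psi\mapsto\psi[\phi]$ span its dual space. We can therefore choose configurations $\phi_1,\dots,\phi_r$ and a basis $\psi_1,\dots,\psi_r$ of $W$ with $\psi_k[\phi_l]=\delta_{kl}$. The formula
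\begin{equation}\label{P}
Pu=\sum_{k=1}^r u[\phi_k]\,\psi_k
\end{equation}
defines a projection of $\cF$ onto $W$.

\begin{lemma}\label{LemCont}
Let $\dim W=r<\infty$, and let $L_j(s):W\to\cF$ be linear maps. Suppose that every $(L_j(s)\psi)[\phi]$ is real analytic on $(0,\infty)$ and tends to $(L_j(\infty)\psi)[\phi]$ as $s\to\infty$. Suppose that for each $s$ in some open interval there is a nonzero $\psi\in W$ with $L_j(s)\psi\in W$ for all $j$. Then there is such a $\psi$ for $s=\infty$ as well.
\end{lemma}

\begin{proof}
The condition on $\psi$ is the linear system $\big((1-P)L_j(s)\psi\big)[\phi]=0$. Its matrix has $r$ columns, and one row for each pair $(j,\phi)$. A nonzero solution exists exactly when all $r\times r$ minors vanish. Each minor is analytic in $s$ and vanishes on an interval. It therefore vanishes for all $s$, and so does its limit.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThRank}]
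We may assume that the rank $r$ is finite. Then $\Psi[g,\phi]=\sum_k\Psi[g,\phi_k]\psi_k[\phi]$, and (A1) shows that $(\hC^G(N)\Psi)_g\in W$ for all $g$. By (\ref{WDW}),
\begin{equation}\label{inW}
\hC^M(N_j;g)\Psi_g\in W\qquad\text{for all $g$ and $j$.}
\end{equation}
Choose $g$ with $\Psi_g\ne0$. By (A3), $\Psi_{s\cdot g}\ne0$ for all $s$ near $1$. So Lemma~\ref{LemCont} applies to $L_j(s)=s^{-w}\hC^M(N_j;s\cdot g)$, and gives a nonzero $\psi$ such that
$$
\psi,\;K_1\psi,\;\dots,\;K_n\psi\;\in\; W\,.
$$
These vectors are linearly independent by Lemma~\ref{LemIndep}. This proves (i).

For (ii), write $\hC^G_j$ and $\hC^M_j$ for the operators with lapse $N_j$. Using the constraint and the commutation relations repeatedly, we obtain
$$
\hC^M_{j_1}\cdots\hC^M_{j_k}\Psi=(-1)^k\,\hC^G_{j_k}\cdots\hC^G_{j_1}\Psi\,,\qquad j_1<\dots<j_k\,.
$$
The conditional states of the right-hand side lie in $W$. The operator on the left is a Laurent polynomial in $s$ with leading term $s^{kw}K_{j_1}\cdots K_{j_k}$. We apply Lemma~\ref{LemCont} to all these operators at once, each divided by $s^{kw}$. This gives a nonzero $\psi$ with $\prod_{j\in I}K_j\,\psi\in W$ for every $I\subset\{1,\dots,n\}$. These $2^n$ vectors are independent by Lemma~\ref{LemIndep}.
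\end{proof}

Part (ii) is meant for lattice models with interactions of finite range. There the $N_j$ are concentrated at well separated sites, which ensures the commutation relations. Lemma~\ref{LemIndep} holds with $\xi_j$ a variation of one site variable on which only $K_j$ depends. Since $n$ can be taken proportional to the number of sites, the logarithm of the rank of any solution is at least extensive.

\section{\label{SecGap}The amount of entanglement}

A state of infinite rank could still be extremely well approximated by states of finite rank. We now show that the diffeomorphism constraint prevents this.

Take a coordinate chart identified with $\mathbb R^3$, with origin $x$. Let $\cG$ be the group of diffeomorphisms of the chart that are connected to the identity by compactly supported isotopies. It acts on the matter argument alone by
$$
(U_h\Psi)[g,\phi]=\Psi[g,h^*\phi]\,.
$$
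Up to Gauss constraints, the $3$-diffeomorphism constraint generates Lie derivatives. Its integrated form is $\Psi[h^*g,h^*\phi]=\Psi[g,\phi]$, or
\begin{equation}\label{diffeo}
U_h\Psi_g=\Psi_{h_*g}\,.
\end{equation}
So $\cG$ permutes the conditional states.

We need one fact about representations of $\cG$. The linear dependence argument in part (i) is due to Ab\'ert \cite{Abert}. Part (ii) adapts the displacement trick used for conjugation-invariant norms in \cite{BIP}.

\begin{lemma}\label{LemGroup}
Let $U$ be a linear representation of $\cG$, and let $f=bcb^{-1}c^{-1}$ with $b,c\in\cG$.
\begin{itemize}
\item[\rm(i)] $U_f$ is the identity on every finite-dimensional invariant subspace.
\item[\rm(ii)] If $U$ preserves a norm, then every vector $\psi$ and every finite-dimensional subspace $W$ satisfy
$$
\|U_f\psi-\psi\|\le8\sup_{h\in\cG}\dist(U_h\psi,W)\,.
$$
\end{itemize}
\end{lemma}

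\begin{proof}
Let $S$ be a compact set containing the supports of $b$ and $c$. Consider the flow of $\kappa\,\del_1$, where $\kappa\ge0$ has compact support and equals $1$ on a large box. At a suitable time it gives an element $\theta\in\cG$ that moves $S$ entirely to the right of $S$. The flow never moves a point to the left, so $\theta^k(S)\cap S=\emptyset$ for all $k\ge1$. Hence $b_k=\theta^kb\,\theta^{-k}$ commutes with $c$ for all $k\ge1$.

(i) On a finite-dimensional invariant subspace, the operators $U_{b_k}$ with $k\ge0$ are linearly dependent. Solve a linear relation for the term of lowest index, and conjugate by a power of $U_\theta$. This expresses $U_b$ as a linear combination of the $U_{b_k}$ with $k\ge1$. So $U_b$ commutes with $U_c$ on the subspace.

(ii) For $\sigma=\theta^k$ with $k\ge1$ we have
$$
f=b\,b_k^{-1}c\,b_k\,b^{-1}c^{-1}=b\,\sigma\,b^{-1}\sigma^{-1}c\,\sigma\,b\,\sigma^{-1}b^{-1}c^{-1}\,.
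$$
Deleting the four factors $\sigma^{\pm1}$ turns this word into the identity. We delete them one at a time, starting from the right. Since all operators are isometries,
\begin{equation}\label{four}
\|U_f\psi-\psi\|\le\sum_{i=1}^4\|U_\sigma u_i-u_i\|\,,
\end{equation}
where $u_1=U_{b^{-1}c^{-1}}\psi$, $u_2=U_{c^{-1}}\psi$, $u_3=\psi$ and $u_4=U_{b^{-1}}\psi$ do not depend on $k$.

Let $\delta$ be the supremum in the statement, and let $\epsilon>0$. Each $U_\theta^lu_i$ lies within $\delta+\epsilon$ of a vector $v_{l,i}\in W$, and these vectors form a bounded set. By the Bolzano-Weierstrass theorem there are $l<l'$ with $\|v_{l,i}-v_{l',i}\|\le\epsilon$ for all four $i$. For $k=l'-l$, each term in (\ref{four}) is at most $2\delta+3\epsilon$. Now let $\epsilon\to0$.
\end{proof}

We fix a particular commutator. Let $b$ be supported in the unit ball and equal to the dilation $y\mapsto2y$ near $x$. Let $c$ move the closed unit ball off itself. Then $f=bcb^{-1}c^{-1}$ is also this dilation near $x$.

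When $f$ acts on the matter fields alone, each term of the constraint at $x$ is multiplied by a power $2^d$. The weight $d$ is $0$ for $\cC^G$ and the potential, $2$ for the scalar gradient, and $3$ for spinor bilinears without derivatives or gauge potentials. It is $4$ for the remaining spinor terms and the Yang-Mills energy, and $6$ for $\pi\cdot\pi$. In this section we replace (A2) and (A3) by the assumption that quantisation keeps these weights.
\begin{itemize}
\item[(A4)] The constraint at $x$ is a sum $\hC(x)=\sum_{d=0}^6\hC_d$ of linear operators with $U_f\hC_d=2^d\hC_dU_f$. The operator $\hC_2$ is multiplication by $\frac12\sqrt q\,q^{ij}D_i\varphi\cdot D_j\varphi$, evaluated at $x$.
\end{itemize}
This holds, for instance, if the matter operators are defined by point splitting, on the functionals for which the coincidence limits exist.

\begin{theorem}\label{ThGap}
Let $n_s\ge1$ and assume {\rm(A4)}. Let $\Psi\ne0$ satisfy $\hC(x)\Psi=0$ and {\rm(\ref{diffeo})}.
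\begin{itemize}
\item[\rm(i)] $U_f\Psi\ne\Psi$, and $\Psi$ has infinite Schmidt rank.
\item[\rm(ii)] Let the $\Psi_g$ belong to a space with a $\cG$-invariant norm. Then every $\Phi$ of finite Schmidt rank, with conditional states in that space, satisfies
\begin{equation}\label{gap}
\sup_g\|\Psi_g-\Phi_g\|\;\ge\;\frac18\sup_g\|U_f\Psi_g-\Psi_g\|\;>\;0\,.
\end{equation}
\item[\rm(iii)] Let the $\Psi_g$ belong to a Hilbert space $\cH_M$ on which $\cG$ acts unitarily. Let $\hat\rho_M$ be a bounded positive operator that commutes with $\cG$, and whose support $(\ker\hat\rho_M)^\perp$ contains all $\Psi_g$. Then $\hat\rho_M$ is not compact. For any finite-rank orthogonal projectors $P_k\to1$ (strongly), the truncations $\hat\rho_k=P_k\hat\rho_MP_k/\Tr(P_k\hat\rho_MP_k)$ satisfy
$$
\Tr\hat\rho_k^2\to0\,,\qquad-\Tr\hat\rho_k\ln\hat\rho_k\to\infty\,.
$$
\end{itemize}
\end{theorem}

The lower bound in (\ref{gap}) does not depend on the rank of $\Phi$. For bounded wavefunctionals one can use the supremum norm. In (iii), the commutation and support conditions are those of the reduced density matrix $\int{\cal D}g\,|\Psi_g\rangle\langle\Psi_g|$ of \cite{PV}, when the measure is invariant.

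\begin{proof}
(i) Suppose that $U_f\Psi=\Psi$. Then $U_f(\hC_d\Psi)=2^d\,\hC_d\Psi$ for each $d$. These vectors belong to distinct eigenvalues and add up to zero, so each of them vanishes. In particular $\hC_2\Psi=0$. Lemma~\ref{LemIndep}, with a delta function as the lapse, gives $\Psi=0$, a contradiction. If the rank were finite, $W$ would be a finite-dimensional invariant subspace by (\ref{diffeo}). Lemma~\ref{LemGroup}(i) would then give $U_f\Psi=\Psi$.

(ii) Apply Lemma~\ref{LemGroup}(ii) with $\psi=\Psi_g$ and with $W$ the span of the conditional states of $\Phi$. By (\ref{diffeo}), $\dist(U_h\Psi_g,W)\le\|\Psi_{h_*g}-\Phi_{h_*g}\|$. This gives the first inequality, and the second follows from (i).

(iii) If $\hat\rho_M$ were compact, its support would be the closed span of finite-dimensional eigenspaces. These are invariant, so $U_f$ would fix every $\Psi_g$ by Lemma~\ref{LemGroup}(i). This contradicts (i). Hence $\hat\rho_M$ is not compact, and its trace is infinite. The trace is lower semicontinuous, so $\Tr(P_k\hat\rho_MP_k)\to\infty$, and
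$$
\|\hat\rho_k\|\le\frac{\|\hat\rho_M\|}{\Tr(P_k\hat\rho_MP_k)}\to0\,.
$$
The purity is at most $\|\hat\rho_k\|$, and the entropy is at least $-\ln\|\hat\rho_k\|$.
\end{proof}

The proof uses little about $\hC_2$. It is enough that, at each fixed $g$ and $A$, it multiplies by an analytic function of a finite jet of $\varphi$ at $x$ that is not identically zero. The other $\hC_d$ may contain gravitational momenta. The theorem therefore extends to a nonminimal coupling $F(\varphi)R$ with analytic $F>0$, quantised so as to keep the weights. This coupling adds a multiple of $\sqrt q\,q^{ij}\del_i\del_jF(\varphi)$ to $\hC_2$, and changes otherwise only the terms of weight $d\ne2$.

\section{\label{SecExamples}Two examples}

The first example is a model in which solutions certainly exist and there are no spatial gauge transformations. The second shows what happens when there is no scalar field.

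\subsection{Friedmann cosmology}

Restrict the geometry to $a\cdot g_0$, where $g_0$ is homogeneous and isotropic, and impose only the constraint with constant lapse. The matter may be homogeneous, or may include finitely many further modes or all of them. In suitable units the constraint is
\begin{equation}\label{FRW}
\Big\{a^{-3}\big[(a\del_a)^2+p\,a\del_a\big]-ka+\lambda a^3+a^3K+\sum_{v<3}a^v\hat H_v\Big\}\Psi=0\,.
\end{equation}
Here $p$ is an ordering parameter, $k$ is the spatial curvature, $\lambda$ is the cosmological constant, and $K$ is the potential energy at $a=1$. The sum is finite, and the $\hat H_v:\cM\to\cF$ may be any linear operators. For one homogeneous scalar, (\ref{FRW}) is a wave equation in $(\ln a,\varphi)$, and it has a global solution for all smooth Cauchy data.

\begin{theorem}\label{ThFRW}
If $V$ is not constant, every nonzero solution of {\rm(\ref{FRW})} that is twice continuously differentiable on an interval of $a$ has infinite Schmidt rank.
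\end{theorem}

\begin{proof}
In the variable $\tau=a^3/3$ the equation becomes
$$
\Psi''+\frac{1+p/3}{\tau}\,\Psi'+\hat L(\tau)\Psi=0\,,
$$
where $\hat L(\tau)$ is $\lambda+K$ plus finitely many fixed operators multiplied by negative powers of $\tau$. Suppose that $W$ is finite-dimensional. With the projection (\ref{P}), the equation splits into
\begin{equation}\label{split}
\Psi''+\frac{1+p/3}{\tau}\,\Psi'+P\hat L(\tau)\Psi=0\,,\qquad(1-P)\hat L(\tau)\Psi=0\,.
\end{equation}
The first is a linear ordinary differential equation in $W$ with analytic coefficients. Its solution extends analytically to $(0,\infty)$, and the pair $(\Psi,\Psi')$ never vanishes. The second equation holds on all of $(0,\infty)$ by analyticity.

Fix a norm on $W\oplus W$ and put $\Psi_l(t)=\Psi(l+t)/\|(\Psi(l),\Psi'(l))\|$ for positive integers $l$. Along a subsequence the data at $t=0$ converge to a unit vector. The coefficients of the translated equations converge uniformly on compact intervals. Hence $\Psi_l$ converges along this subsequence to a nonzero function $\Phi:\mathbb R\to W$. It satisfies the limits of both equations (\ref{split}), which together say that
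$$
\Phi''+(\lambda+K)\Phi=0\,.
$$
The span of the values of $\Phi$ contains the values of $\Phi''$, so it is invariant under $K$. Being nonzero and finite-dimensional, it contains an eigenvector of $K$. This contradicts Lemma~\ref{LemIndep}. With finitely many modes, the same contradiction follows because the level sets of the nonconstant analytic function $K$ are nowhere dense.
\end{proof}

No boundary condition was used. So the theorem applies to the Hartle-Hawking wavefunction \cite{HH} of a minimally coupled massive scalar, for every value of the mass and of the cosmological constant. For one homogeneous scalar the hypothesis is sharp, since for constant $V$ the plane waves in $\varphi$ give product solutions.

\subsection{Einstein-Maxwell theory}

Now let the only matter field be an Abelian potential $A$, with $B=\curl A$ and $\hat E^i=-i\,\delta/\delta A_i$. The Chern-Simons functional
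$$
Y[A]=\frac12\int A_iB^i\,,\qquad\frac{\delta Y}{\delta A_i}=B^i\,,
$$
is invariant under gauge transformations and orientation-preserving diffeomorphisms.

We take $\cM$ to consist of smooth functionals $\psi$ with two properties. First, $\cE^i=\delta\psi/\delta A_i$ is a smooth vector density that depends smoothly on $A$. Second, at each $A$ the derivative $Q=\delta\cE/\delta A$ is a classical pseudodifferential operator of integer order. This class contains the local functionals, their products and exponentials, and the usual Gaussian vacuum. We define
$$
\hat E^i(x)\hat E^j(x)\,\psi=-\lim_{y\to x,\;y\ne x}Q^{ij}(x,y)
$$
whenever the limit exists. In other cases any linear prescription may be used. For $\psi=e^{\pm Y}$ the kernel of $Q$ away from the diagonal is $B^i(x)B^j(y)\psi$. Therefore
\begin{equation}\label{CSnull}
\hC^M(x;g)\,e^{\pm Y}=0\qquad\text{for all $x$ and $g$.}
\end{equation}

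\begin{theorem}\label{ThMaxwell}
Assume {\rm(A1)}. Let $\Psi$ solve the Gauss and diffeomorphism constraints, and the scalar constraint at every point. The following are equivalent.
\begin{itemize}
\item[\rm(a)] $\Psi$ has finite Schmidt rank.
\item[\rm(b)] Each $\Psi_g$ is invariant under the group $\cG$ of every chart.
\item[\rm(c)] $\Psi=\Psi_+[g]\,e^{Y[A]}+\Psi_-[g]\,e^{-Y[A]}$, where $\Psi_\pm$ solve the constraints of pure gravity.
\end{itemize}
Conversely, every $\Psi$ of the form {\rm(c)} solves all the constraints.
\end{theorem}

The first part of the proof of (b)$\,\Rightarrow\,$(c) is a version of the known theorem that helicity is the only regular invariant of a magnetic field \cite{EPT,KPY}. We give a direct argument suited to our class of functionals.

\begin{proof}
The converse follows from (\ref{CSnull}), and (c) clearly implies (a). By Thurston's theorem \cite{Thurston}, the identity component of the group of compactly supported smooth diffeomorphisms of a connected manifold is generated by commutators. So (a) implies (b), by (\ref{diffeo}) and Lemma~\ref{LemGroup}(i). It remains to assume (b) and determine $\psi=\Psi_g$.

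\emph{Step 1: $\cE$ is a multiple of $B$.} Gauge invariance gives $\del_i\cE^i=0$. Invariance under the flow of a vector field $X$ supported in a chart then gives $\int X^j\cE^i(\del_jA_i-\del_iA_j)=0$. Hence $\cE\times B=0$. On the open set where $B\ne0$ we thus have
$$
\cE=\alpha B\,,\qquad B\cdot\del\alpha=0\,,
$$
for a smooth complex function $\alpha$.

Vary $A$ in a direction $v$, and let $Rv$ be the variation of $\alpha$. The first relation gives $Qv=(Rv)B+\alpha\curl v$, so $R$ is a classical pseudodifferential operator on this set. The second gives
\begin{equation}\label{symbol}
B\cdot\del(Rv)=-\del\alpha\cdot\curl v\,.
\end{equation}
Suppose that $\del\alpha\ne0$ on some open subset. There the right-hand side is a first-order operator with nonzero symbol, so $R$ is not smoothing. Let $r(y,k)$ be the highest homogeneous term of the symbol of $R$ that does not vanish identically there. The product $(B\cdot k)\,r$ does not vanish identically either. Comparing leading symbols in (\ref{symbol}), we get
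$$
(B\cdot k)\,r=-\del\alpha\times k\,.
$$
So $\del\alpha\times k=0$ for all $k$ in the plane $B\cdot k=0$. This forces $\del\alpha=0$, a contradiction. Thus $\alpha$ is locally constant where $B\ne0$.

If $B$ has finitely many zeros, their complement is connected, and $\cE$ is a constant multiple of $B$. Such fields are dense. Indeed, choose finitely many potentials whose curls span the fibre at every point. By the transversality theorem, adding almost any linear combination of them to $A$ makes all zeros of $B$ nondegenerate. Linear dependence of $\cE$ and $B$ is a closed condition. Therefore, on the set $\Omega$ of potentials with $B\not\equiv0$,
$$
\rmd\psi=\alpha\,\rmd Y
$$
for a smooth functional $\alpha[A]$. The symmetry of the second derivative of $\psi$ gives $\rmd\alpha\wedge\rmd Y=0$. So $\rmd\alpha=\beta\,\rmd Y$ for some functional $\beta[A]$.

\emph{Step 2: the scalar constraint.} Away from the diagonal, the kernel of $Q$ is now $\beta B^i(x)B^j(y)$. On $\Omega$ the constraint becomes
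$$
\frac{q_{ij}B^iB^j}{2\sqrt q}(x)\;(\psi-\beta)=-\big(\hC^G(x)\Psi\big)_g\,.
$$
Replace $A$ by $f^*A$ at fixed $g$, where $f$ doubles lengths near $x$ as in section~\ref{SecGap}. The right-hand side is unchanged, by (b) and (A1). So are $\psi$ and $Y$, and hence $\alpha$ and $\beta$. But $B(x)$ is multiplied by $4$. Choosing $x$ with $B(x)\ne0$, we conclude that $\beta=\psi$.

We now have $\rmd\psi=\alpha\,\rmd Y$ and $\rmd\alpha=\psi\,\rmd Y$. It follows that $(\psi\pm\alpha)e^{\mp Y}$ has zero derivative on $\Omega$. This set is the complement of a linear subspace of infinite codimension, so it is dense and connected by polygonal paths. Therefore $\psi$ is a linear combination of $e^Y$ and $e^{-Y}$, with coefficients $\Psi_\pm[g]$. These two functionals are independent, invariant and satisfy (\ref{CSnull}). So each coefficient solves the vacuum constraints.
\end{proof}

Since $Y$ takes all real values, the nonzero states in (c) are unbounded. A nonzero \emph{bounded} solution therefore violates (b), and is moved by some commutator. By Lemma~\ref{LemGroup}(ii), it lies at positive distance from all states of finite rank in the supremum norm.

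Exceptions occur in every theory (\ref{CM}) with $n_s=0$, provided that pure gravity has a solution $\Psi_0[g]\ne0$. The point-split identity (\ref{CSnull}) also holds for the non-Abelian Chern-Simons functional. If $\hat\chi$ is ordered to the right, all spinor bilinears annihilate the state with an unfilled Dirac sea. The product of these two states with $\Psi_0$ solves all the constraints. So the hypothesis $n_s\ge1$ cannot be dropped from Theorems~\ref{ThRank} and~\ref{ThGap}.

\section{\label{SecConclusions}Conclusions}

\subsection{Summary}

For matter that includes a scalar field, the generic statement of \cite{PV} holds without exceptions, and in a stronger form. No nonzero solution is a finite sum of product states, and none is a uniform limit of such sums in an invariant norm. For vector and spinor fields alone, the failure of the factorisation criterion of \cite{PV} does not exclude product solutions. For the Maxwell field we have determined all solutions of finite rank.

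\subsection{Discussion}

The scaling law (\ref{powers}) explains the difference between the two cases. The kinetic and gradient energies of a scalar scale differently with the size of the universe, so they cannot cancel for all sizes. The electric and magnetic energies depend on the metric in the same way, and they can cancel for all metrics at once. The states that achieve this are unphysical as matter states, since they have excitations of negative energy \cite{Witten}. But the constraints alone do not remove them.

As in \cite{PV}, entanglement here refers to the kinematical split into $g$ and $\phi$. A change of variables that mixes the two changes the question. For example, the Friedmann model with a conformally coupled scalar separates once the field is rescaled by $a$ \cite{HH}. Likewise, product states can be chosen as initial data after a clock has been fixed and the constraints have been solved \cite{HS}.

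The bound (\ref{gap}) is positive for each solution, but we have not bounded it below by a universal fraction of $\sup_g\|\Psi_g\|$. The divergence of the entropy in Theorem~\ref{ThGap} comes from an infinite gauge orbit. It does not conflict with the finite value of the purity found in \cite{PV}, because a fixed triangulation carries no action of $\cG$.

\subsection{Relation to approaches to quantum gravity}

Theorem~\ref{ThRank} uses neither the form of $\hC^G$ nor the closure of the constraint algebra. It applies to Wheeler-DeWitt quantisation in any ordering, to lattice versions of it, and to theories with a modified gravitational term in the local scalar constraint. Anomalies may remove solutions, but any solution that remains is covered. The theorem does not apply as it stands to loop quantum gravity, where the volume has discrete spectrum and (A2) and (A3) would have to be replaced.

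\subsection{Open problems}

Three questions remain. The first is the classification of solutions of finite rank for non-Abelian gauge fields without scalars. The second is whether the extensive bound on the logarithm of the rank has a counterpart for the von Neumann entropy of approximate lattice solutions. The third is whether, in the full theory, some local redefinition of the matter fields can reduce the rank to a finite number.

\end{document}
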